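\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\m}{\mathrm{m}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\sd}{\operatorname{sd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{subsection}

\begin{document}

\title[A four-variable Mahler measure and lattice sums]{The Mahler measure of $(x+1)(y+1)(z+1)+t$\\ and double lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming conjectures of Goncharov and Beilinson, Trieu showed that the Mahler measure of $(x+1)(y+1)(z+1)+t$ is a rational linear combination of $L'(f_7,-1)$ and $\zeta'(-2)$, where $f_7$ is the newform of weight 3 and level 7. We give a short proof by classical analysis. It needs neither conjecture, and it yields the coefficients $-6$ and $-48/7$ predicted by Brunault. The main step is to sum a four-term identity of rational functions over the integers of $\Qbb(\sqrt{-7})$.
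\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The (logarithmic) Mahler measure of a nonzero Laurent polynomial $P$ in $n$ variables is the mean value of $\log|P|$ on the unit torus $\Tbb^n$,
\[
\m(P)=\int_{[0,1]^n}\log|P(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n})|\,d\theta_1\cdots d\theta_n .
\]
Deninger \cite{Den97} interpreted this number as the integral of a regulator form on the hypersurface $P=0$. When that form is exact and $P$ has rational coefficients, Maillot proposed that the relevant $L$-values come from the variety
\[
W_P:\quad P(x_1,\dots,x_n)=P(x_1^{-1},\dots,x_n^{-1})=0,\qquad x_1\cdots x_n\neq0 .
\]
For $(x+1)(y+1)+z$ one finds an elliptic curve of conductor 15. Lal\'in \cite{Lal15} related the Mahler measure to its $L$-function under Beilinson's conjecture, and Brunault \cite{Bru23} removed the hypothesis.

From now on, $P=(x+1)(y+1)(z+1)+t$, and $f_7=\eta(\tau)^3\eta(7\tau)^3$ is the newform of weight 3 and level 7. Trieu \cite[Theorem 0.1]{Tri24} proved that the minimal model of $W_P$ is a singular $K3$ surface with Picard rank 20 over $\Qbb$, which means that its geometric N\'eron--Severi group has a basis of 20 divisors defined over $\Qbb$. The same theorem states that
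\[
\m(P)\in\Qbb\, L'(f_7,-1)+\Qbb\,\zeta'(-2),
\]
provided that Goncharov's conjecture on the weight 4 polylogarithmic complex and Beilinson's conjecture hold for this surface. The proof goes through Deligne--Beilinson cohomology, Chow motives, the modularity of singular $K3$ surfaces and a computer calculation of residues.

In this article we replace all of this by two identities for the function
\begin{equation}\label{R}
R(a,b)=\frac{\Im(\bar ab)}{|ab(a+b)|^2}\qquad(a,b\in\Cbb).
\end{equation}
The first (Lemma \ref{three}) lets us write $\m(P)$ in terms of sums of second derivatives of $R$ over the lattice $\Zbb[\omega]$, where $\omega=(1+\sqrt{-7})/2$. The second (Lemma \ref{four}) rests on the relations $\omega+\bar\omega=1$ and $\omega\bar\omega=2$, and it reduces these double sums to single ones. We obtain Trieu's theorem without its hypotheses, and with the coefficients conjectured in \cite{Bru23}.

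\begin{thm}\label{main}
Let $P=(x+1)(y+1)(z+1)+t$. Then $W_P$ has as its minimal regular proper model a singular $K3$ surface with Picard rank 20 over $\Qbb$, and
\[
\m(P)=-6\,L'(f_7,-1)-\frac{48}{7}\,\zeta'(-2).
\]
\end{thm}

Several of our tools come from earlier work. The density in Lemma \ref{density} was computed in another form by Ringeling \cite[Section 4]{Rin20}, following the approach of \cite{BSWZ12}. Shinder and Vlasenko \cite{SV14} treated $\m(1+x_1+\dots+x_4)$ by integrating modular forms up to a CM point. Differentiating a multiple lattice sum with respect to the lattice is a standard technique for modular graph functions \cite{DG18}. Summing a partial fraction identity and collecting the degenerate terms is Eisenstein's method (see also \cite{Scz93}), and Levin \cite{Lev03} used complex multiplication in a similar spirit to express Kronecker series by dilogarithms. Finally, Zhou \cite[footnote 1]{Zho26} reports that Brunault and Wang have proved the conjectures of Rodriguez Villegas on $\m(1+x_1+\dots+x_n)$ for $n=4,5$. We have not seen that work, so we cannot say whether it also treats $P$ or how its method compares with ours.

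Section \ref{sec1} expresses an integral over part of $\Tbb^3$ as a lattice sum. Section \ref{sec2} evaluates this sum for the lattice $\Zbb[\omega]$. Section \ref{sec3} deduces Theorem \ref{main}. We quote only textbook facts on special functions, $L$-functions and elliptic surfaces.

\section{Mahler measure and lattice sums}\label{sec1}

Let $p$ be the density of the distribution of $|(x+1)(y+1)(z+1)|$ on $\Tbb^3$, which is supported on $[0,8]$. Jensen's formula in the variable $t$ gives
\[
\m(P)=\int_1^8p(r)\log r\,dr .
\]
In this section we compute this integral with a variable lower limit (Theorem \ref{sum}). Throughout the article, lattice sums omit the terms in which a denominator vanishes.

\subsection{Elliptic integrals}
For $s\ge1$, put $\tau=(1+is)/2$. Let $k$ be the elliptic modulus whose complete integrals $K,K'$ satisfy $K'/K=s$, and let $k'=\sqrt{1-k^2}$. The function $r=r(s)=16kk'$ decreases from $r(1)=8$ to $0$. Jacobi's products for $k,k'$ and the formula $dk/ds=-2kk'^2K^2/\pi$ (see \cite[Chapters 2 and 3]{BB87}) give
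\begin{equation}\label{jacobi}
r=64\left|\frac{\eta(2\tau)}{\eta(\tau)}\right|^{12}=64e^{-\pi s/2}\bigl(1+O(e^{-\pi s})\bigr),\qquad
\frac{dr}{ds}=-\frac{32}{\pi}K^2kk'(k'^2-k^2).
\end{equation}

\begin{lm}\label{density}
For $s>1$ we have $p(r(s))=(s^2-1)K^2/(2\pi^3)$.
\end{lm}

\begin{proof}
The mean of $|x+1|^{2w-1}$ on the unit circle is $2^{2w-1}\Gamma(w)/(\sqrt\pi\,\Gamma(w+\frac12))$. By Mellin inversion,
\[
p(r)=\frac1{2\pi i}\int_{\Re w=1/2}M(w)\Bigl(\frac{r^2}{64}\Bigr)^{-w}dw,\qquad
M(w)=\frac{\Gamma(w)^3}{4\pi^{3/2}\,\Gamma(w+\frac12)^3}.
\]
Away from its poles, $M(w)=O(|w|^{-3/2})$. So for $r<8$ the integral is the sum of the residues at $w=0,-1,-2,\dots$. Since $(w+\frac12)^3M(w+1)=w^3M(w)$, this sum satisfies the differential equation of ${}_3F_2(\frac12,\frac12,\frac12;1,1;r^2/64)$. Here $r^2/64=4k^2k'^2$, and by Clausen's theorem the solutions are spanned by $K^2,KK',K'^2$ (see \cite[Chapter 5]{BB87}). Hence $p/K^2$ is a polynomial in $s$.

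We identify it by letting $s\to\infty$. Near $w=0$ we have $M(w)=64^w(1-\frac{\pi^2}2w^2+O(w^3))/(4\pi^3w^3)$, and the other poles contribute $O(r^2\log^2r)$. Therefore
\[
p(r)=\frac1{4\pi^3}\Bigl(2\log^2\frac{64}r-\frac{\pi^2}2\Bigr)+o(1)=\frac{s^2-1}{8\pi}+o(1).
\]
As $K=\pi/2+O(e^{-\pi s})$, the lemma follows.
\end{proof}

\subsection{Single lattice sums}
On the lattice $\Lambda=\Zbb+\Zbb\tau=\Zbb\tau+\Zbb\bar\tau$ we define
\[
\chi_1(m\tau+n\bar\tau)=(-1)^n,\qquad\chi_2(m\tau+n\bar\tau)=(-1)^m,\qquad\chi=\chi_1\chi_2,\qquad\psi=\chi_1-\chi_2 .
\]

\begin{lm}\label{single}
If the first sum is ordered by increasing $|a|$, then
\[
E:=\sum_{a\in\Lambda}\frac{\chi(a)}{|a|^2}=-\frac{2\pi}{3s}\log r,\qquad
\sum_{a\in\Lambda}\frac{\psi(a)}{a^4}=-\frac{\pi i}6K^2\frac{dr}{ds}.
\]
\end{lm}

\begin{proof}
Since $\sum_{|a|\le N}\chi(a)=O(N)$, the Dirichlet series $\sum\chi(a)|a|^{-2\sigma}$ converges for $\sigma>1/2$. Kronecker's limit formula \cite[Chapter 1]{Sie80} states that
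\[
(\Im\tau)^\sigma\sum_{a\in\Zbb+\Zbb\tau}|a|^{-2\sigma}=\frac\pi{\sigma-1}+2\pi\gamma-2\pi\log\bigl(2\sqrt{\Im\tau}\,|\eta(\tau)|^2\bigr)+O(\sigma-1).
\]
The kernel of $\chi$ is $\Zbb+2\tau\Zbb$. Applying the formula to $2\tau$ and $\tau$, we get $E=-\frac{4\pi}s\log(2|\eta(2\tau)/\eta(\tau)|^2)$. By \eqref{jacobi}, this is the first claim.

The function $\psi$ is supported on $\tau+\Zbb+is\Zbb$, changes sign under translation by $1$ and by $is$, and has $\psi(\tau)=2$. Put $S(u)=4iKkk'\sd(2Ku)$, where $\sd=\operatorname{sn}/\operatorname{dn}$ is Jacobi's function. Then $S$ changes sign under the same translations, its poles are simple and form the same set, and its residue at $\tau$ is $2$ (see \cite[Chapter XXII]{WW27}). Liouville's theorem gives $S'''(u)=-6\sum\psi(a)(u-a)^{-4}$. Now set $u=0$, and use $\sd'''(0)=k^2-k'^2$ and \eqref{jacobi}.
\end{proof}

\subsection{Double lattice sums}
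The function $R$ of \eqref{R} satisfies
\begin{equation}\label{sym}
R(b,a)=R(a,-a-b)=-R(a,b),\qquad R(\lambda a,\lambda b)=|\lambda|^{-4}R(a,b)\quad(\lambda\in\Cbb^\times).
\end{equation}
We indicate its derivatives with respect to $a,b,\bar a,\bar b$ by the subscripts $1,2,\bar1,\bar2$, and we write
\[
R_{1\bar2}=H+iJ\qquad(H,J\text{ real}).
\]
We also use the even functions
\[
g(a)=|a|^{-2},\qquad h(a)=\Im(a^{-2}),\qquad\rho(a)=\Re(\bar a/a),\qquad\Phi(a,b)=g(a)h(b)-h(a)g(b).
\]

Let $\mu$ and $\mu'$ be the smallest and the largest of $|a|,|b|,|a+b|$. The remaining one is at least $\mu'/2$, and $|\Im(\bar ab)|\le\mu\mu'$. So $R=O(\mu^{-1}\mu'^{-3})$, and by Leibniz's rule the second derivatives of $R$ are $O(\mu^{-3}\mu'^{-3})$. The same bounds hold for the product of $R$ with $\rho(a)$, $\rho(b)$ or $\rho(a+b)$. All these second derivatives are therefore absolutely summable over $\Lambda^2$, locally uniformly in $s$. We put
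\[
T=\sum_{a,b\in\Lambda}\chi_1(a)\chi_2(b)R_{12}(a,b),\qquad
U=\sum_{a,b\in\Lambda}\chi_1(a)\chi_2(b)H(a,b),\qquad
V=\Im\sum_{a\in\Lambda}\frac{\psi(a)}{a^4\bar a^2}.
\]

\begin{lm}\label{three}
If $c=\pm(a+b)$, then $2R(a,b)\bigl(\rho(a)+\rho(b)+\rho(c)\bigr)=\Phi(a,c)-\Phi(b,c)-\Phi(a,b)$.
\end{lm}

\begin{proof}
We may take $a+b+c=0$. Then $R$ is invariant under cyclic permutations of $a,b,c$. Summing $2iR\,\bar c/c=c^{-2}\bigl(\frac1{a\bar b}-\frac1{\bar ab}\bigr)$ over these permutations, we find
\[
2iR\sum_{\rm cyc}\frac{\bar a}a=\sum_{\rm cyc}\frac{c-b}{\bar a\,b^2c^2}=\sum_{\rm cyc}\frac1{|a|^2}\Bigl(\frac1{c^2}-\frac1{b^2}\Bigr).
\]
The lemma is the imaginary part of this identity.
\end{proof}

\begin{thm}\label{sum}
For every $s\ge1$,
\[
\int_{r(s)}^8p(r)\log r\,dr=\frac{3s^2}{2\pi^5}\Bigl((s^2-1)(2\Re T+V)-2(s^2+1)U\Bigr).
\]
\end{thm}

\begin{proof}
When $s=1$, the map $(a,b)\mapsto(ib,ia)$ permutes $\Lambda^2$ and preserves $\chi_1(a)\chi_2(b)$. By \eqref{sym} it changes the sign of $H$. So $U=0$ and both sides vanish. It remains to compare their derivatives.

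Write $a=u+isv$, $b=u'+isv'$ and $c=a+b$. In the real coordinates $(u,v)$, the lattice and its characters do not depend on $s$. We take $d/ds$ with these coordinates fixed, and we put
\[
\nabla=(\partial_u,\partial_v),\qquad\Delta=\partial_u^2+\partial_v^2,\qquad D=\partial_u\partial_{u'}+\partial_v\partial_{v'} .
\]
Since $\partial_u=\partial_a+\partial_{\bar a}$ and $\partial_v=is(\partial_a-\partial_{\bar a})$, we have
\[
F:=\sum_{a,b}\chi_1(a)\chi_2(b)\,D(s^2R)=2s^2\bigl((1-s^2)\Re T+(1+s^2)U\bigr).
\]
Now $s^2R=s^3(uv'-u'v)g(a)g(b)g(c)$ and $s\,dg/ds=(\rho-1)g$. Hence $\frac d{ds}(s^2R)=sR\,(\rho(a)+\rho(b)+\rho(c))$, and the bounds above allow us to differentiate $F$ term by term. Lemma \ref{three} gives
\[
\frac{dF}{ds}=\frac s2\sum_{a,b}\chi_1(a)\chi_2(b)\Bigl(\Phi^\Delta(a,c)-\Phi^\Delta(b,c)+\Phi^\nabla(a,c)-\Phi^\nabla(b,c)-\Phi^\nabla(a,b)\Bigr),
\]
where $abc\ne0$ in the sum, and
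\[
\Phi^\Delta(a,c)=g(a)\Delta h(c)-h(a)\Delta g(c),\qquad
\Phi^\nabla(a,c)=\nabla g(a)\cdot\nabla h(c)-\nabla h(a)\cdot\nabla g(c).
\]
The function $\Phi^\nabla(a,c)$ is $O(|ac|^{-3})$, is odd in each variable, and vanishes for $a=\pm c$. The characters are even, so each of the last three terms sums to zero.

We sum the first two terms for fixed $c$, over $|a|\le N$ with $N\to\infty$. We have $\chi_1(a)\chi_2(b)=\chi(a)\chi_2(c)$, and $\sum_{|a|\le N}\chi(a)h(a)=0$ by the symmetry $a\mapsto\bar a$. As $a=c$ is omitted, the first term gives $\chi_2(c)E\Delta h(c)-\chi_1(c)\Phi^\Delta(c,c)$. In the second term we may use the range $|b|\le N$ instead, since this changes $O(N)$ summands of size $O(N^{-2})$. We then get the same expression with $\chi_1$ and $\chi_2$ exchanged. Subtracting,
\begin{equation}\label{dF}
\frac{dF}{ds}=-\frac s2\sum_c\psi(c)\bigl(E\,\Delta h(c)+\Phi^\Delta(c,c)\bigr).
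\end{equation}

As an operator in $c$, we have $\Delta=(1-s^2)(\partial_c^2+\partial_{\bar c}^2)+2(1+s^2)\partial_c\partial_{\bar c}$. Thus
\[
\Delta h=6(1-s^2)\Im(c^{-4})=12(1-s^2)\rho gh,\qquad\Delta g=\bigl(4(1-s^2)\rho+2(1+s^2)\bigr)g^2 .
\]
Moreover $g^2h=\Im(c^{-4}\bar c^{-2})$ is a multiple of $sg^4$ by a factor independent of $s$, so $s\frac d{ds}(g^2h)=(4\rho-3)g^2h$. It follows that
\[
\frac s2\,\Phi^\Delta(c,c)=s\bigl(4(1-s^2)\rho-1-s^2\bigr)g^2h=\frac d{ds}\bigl(s^2(1-s^2)g^2h\bigr).
\]
We substitute this into \eqref{dF}, and then apply Lemmas \ref{single} and \ref{density}:
\begin{align*}
\frac d{ds}\bigl(F+s^2(1-s^2)V\bigr)&=3s(s^2-1)E\,\Im\sum_c\frac{\psi(c)}{c^4}\\
&=\frac{\pi^2}3(s^2-1)K^2\log r\,\frac{dr}{ds}=\frac{2\pi^5}3\,p(r)\log r\,\frac{dr}{ds}.
\end{align*}
Multiplying by $-3/(2\pi^5)$ gives the required equality of derivatives.
\end{proof}

\section{Complex multiplication and special $L$-values}\label{sec2}

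In this section $s=\sqrt7$. Then $\tau=\omega$, and $\Lambda$ is the ring of integers $\Ocal=\Zbb[\omega]$ of $\Qbb(\sqrt{-7})$. We have
\[
\omega+\bar\omega=1,\qquad\omega\bar\omega=2,\qquad\omega^2=\tfrac12(-3+i\sqrt7),
\]
and the kernels of $\chi_1$ and $\chi_2$ are the ideals $\omega\Ocal$ and $\bar\omega\Ocal$. We shall express $T,U,V$ in terms of the real numbers
\[
G=\sum_{a\in\Ocal}\frac1{a^4\bar a^2},\qquad
Z=\sum_{a\in\Ocal}\frac1{|a|^6}=2\zeta(3)L(\chi_{-7},3)=\frac{64\pi^3\zeta(3)}{343\sqrt7}.
\]
The last equality is the classical evaluation of $L(\chi_{-7},3)$ by the Bernoulli number $B_{3,\chi_{-7}}=48/7$.

For a function $\phi(a,b)$, let $S_1(\phi),\dots,S_4(\phi)$ be its sums over the pairs with $ab(a+b)\ne0$ in
\[
\omega\Ocal\times\bar\omega\Ocal,\qquad\omega\Ocal\times\Ocal,\qquad\Ocal\times\bar\omega\Ocal,\qquad\Ocal\times\Ocal,
\]
respectively. Then $T$ and $U$ are the values of $4S_1-2S_2-2S_3+S_4$ on $R_{12}$ and on $H$.

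\subsection{Zagier's identity}
We first sum the auxiliary function $J$. For this we need an identity of Zagier (see \cite[Appendix B]{DGGV17} and \cite{Kal24}). We include a proof, which is not new: the area argument is due to Hurwitz \cite{Hur05}.

\begin{lm}[Zagier]\label{zagier}
If $L\subset\Cbb$ is a lattice of covolume $\nu$, then
\[
\sum_{a,b\in L}\frac1{|ab(a+b)|^2}=\sum_{a\in L}\frac1{|a|^6}+\frac{\pi^3\zeta(3)}{\nu^3}.
\]
\end{lm}

\begin{proof}
The Fourier series of $x^2-x+\frac16$ gives $\sum_{m,n\in\Zbb}(mn(m+n))^{-2}=8\pi^6\int_0^1(x^2-x+\frac16)^3dx=2\zeta(6)$. Applying this on each line through $0$, we see that the collinear pairs contribute $\sum|a|^{-6}$.

Any other pair $(a,b)$ is a basis of a sublattice, say of index $n$. With $c=a+b$, the points $a/\bar a$, $b/\bar b$, $c/\bar c$ span a triangle inscribed in the unit circle. Its sides are $2n\nu/|ab|$, $2n\nu/|bc|$, $2n\nu/|ca|$, so its area is $2(n\nu)^3/|abc|^2$. As $(a,b)$ runs over the bases of one sublattice, these triangles form the Farey tessellation of the disc in the Klein model, each occurring 12 times. So this sublattice contributes $6\pi/(n\nu)^3$. There are $\sigma_1(n)$ sublattices of index $n$, and $\sum\sigma_1(n)n^{-3}=\zeta(2)\zeta(3)$.
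\end{proof}

\begin{lm}\label{J}
We have $S_4(J)=\frac{33}{16}Z$ and $S_2(J)=S_3(J)=\frac5{12}S_4(J)$.
\end{lm}

\begin{proof}
Put $c=-a-b$ and $\delta=\Im(\bar ab)$, and let $A,B,C$ be $|a|^2,|b|^2,|c|^2$. Differentiating $R=\delta/(ABC)$, we get
\[
ABC\,R_{1\bar2}=-\frac i2\Bigl(1-\frac ac-\frac{\bar b}{\bar c}\Bigr)+\delta\Bigl(\frac1a-\frac1c\Bigr)\Bigl(\frac1{\bar b}-\frac1{\bar c}\Bigr).
\]
The imaginary part of the right-hand side is $-1+\delta^2(A+B+C)/(ABC)$. By Heron's formula $4\delta^2=2(AB+BC+CA)-A^2-B^2-C^2$, this gives
\[
2J=\frac1{ABC}-\sum_{\rm cyc}\frac{C-A-B}{2A^2B^2}=\frac1{|abc|^2}-\sum_{\rm cyc}\frac{\Re(a\bar b)}{|ab|^4}.
\]
The sum of $\Re(a\bar b)/|ab|^4$ over all nonzero $a,b$ converges absolutely and vanishes by oddness. Removing the terms with $c=0$ leaves $Z$. Lemma \ref{zagier} with $\nu=\sqrt7/2$ now gives $2S_4(J)=Z+\frac{49}8Z-3Z$.

The function $J$ is symmetric in $a,b,c$, and $J(\omega a,\omega b)=J(a,b)/8$. Since $\omega\Ocal$ has index 2, it contains either exactly one of $a,b,c$ or all three. Hence $3S_2(J)=S_4(J)+\frac28S_4(J)$. The same argument applies to $S_3$.
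\end{proof}

\subsection{A four-term identity}
For $a,b\in\Cbb$ we now put
\[
c=\omega a+\bar\omega b,\quad d=a-b,\qquad\text{so that}\qquad a=c+\bar\omega d,\quad b=c-\omega d .
\]

\begin{lm}\label{four}
If $abcd\neq0$, then
\[
4R(\omega a,\bar\omega b)+2R(-\omega d,c)+2R(c,\bar\omega d)+R(-b,a)=0 .
\]
\end{lm}

\begin{proof}
Write $[\alpha,\beta]=\Im(\alpha\bar\beta)$, so that $R(a,b)=\bigl[\frac1{a(a+b)},\frac1{b(a+b)}\bigr]$. The left-hand side is
\[
\Bigl[\frac{\bar\omega}{ac},\frac\omega{bc}\Bigr]+\Bigl[-\frac1{bd},\frac\omega{bc}\Bigr]+\Bigl[\frac{\bar\omega}{ac},\frac1{ad}\Bigr]+\Bigl[-\frac1{bd},\frac1{ad}\Bigr]
=\Bigl[\frac{\bar\omega}{ac}-\frac1{bd},\ \frac\omega{bc}+\frac1{ad}\Bigr].
\]
The two entries of the last bracket add up to $\frac1{ab}-\frac1{ab}=0$, so it vanishes.
\end{proof}

\begin{prop}\label{TU}
We have $T=\frac{9\sqrt7}{32}G$ and $U=-\frac{7\sqrt7}{128}Z$.
\end{prop}

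\begin{proof}
We differentiate Lemma \ref{four} twice. In its four terms, the pair $(\partial_a,\partial_b)$ acts on $R$ as
\[
(\omega\partial_1,\ \bar\omega\partial_2),\qquad
(\omega\partial_2-\omega\partial_1,\ \omega\partial_1+\bar\omega\partial_2),\qquad
(\omega\partial_1+\bar\omega\partial_2,\ \bar\omega\partial_1-\bar\omega\partial_2),\qquad
(\partial_2,\ -\partial_1).
\]
Each of the two operators in the table below therefore yields an identity
\begin{equation}\label{phi}
\phi_1(\omega a,\bar\omega b)+\phi_2(-\omega d,c)+\phi_3(c,\bar\omega d)+\phi_4(-b,a)=0 .
\end{equation}
The last row of the table is $\phi=\phi_1+\phi_2+\phi_3+\phi_4$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\frac12\partial_a\partial_b&\Re(\omega^{-2}\partial_a\partial_{\bar b})\\ \hline
\phi_1&4R_{12}&4H\\
\phi_2&-\omega^2R_{11}+(\omega^2-2)R_{12}+2R_{22}&\frac32R_{1\bar1}+2R_{2\bar2}-\frac72H-\frac{\sqrt7}2J\\
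\phi_3&2R_{11}+(\bar\omega^2-2)R_{12}-\bar\omega^2R_{22}&2R_{1\bar1}+\frac32R_{2\bar2}-\frac72H-\frac{\sqrt7}2J\\
\phi_4&-\frac12R_{12}&\frac38H+\frac{\sqrt7}8J\\ \hline
\phi&(2-\omega^2)R_{11}-\frac72R_{12}+(2-\bar\omega^2)R_{22}&\frac72(R_{1\bar1}+R_{2\bar2})-\frac{21}8H-\frac{7\sqrt7}8J
\end{array}
\]

Sum \eqref{phi} over the $(a,b)\in\Ocal^2$ with $abcd\ne0$. The map $(a,b)\mapsto(c,d)$ is a bijection of $\Ocal^2$. So the $j$-th term gives $S_j(\phi_j)$, except for the points on one line, namely $d=0$, $a=0$, $b=0$ and $c=0$ for $j=1,2,3,4$. In all four cases, the missing arguments of $\phi_j$ are the pairs $(\lambda\omega,\lambda\bar\omega)$ with $0\ne\lambda\in\Ocal$. Hence
\begin{equation}\label{summed}
\sum_{j=1}^4S_j(\phi_j)=\sum_{\lambda\in\Ocal}\phi(\lambda\omega,\lambda\bar\omega).
\end{equation}

\emph{The left-hand side.} The map $(a,b)\mapsto(a,-a-b)$ preserves $\omega\Ocal\times\Ocal$. Differentiating $R(a,-a-b)=-R(a,b)$ twice and summing, we obtain
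\[
S_2(R_{22})=S_2(R_{2\bar2})=0,\qquad S_2(R_{11})=S_2(R_{12}),\qquad S_2(R_{1\bar1})=S_2(H).
\]
The same relations hold for $S_3$, with the subscripts 1 and 2 of $R$ exchanged. Also $S_4(R_{12})=S_4(H)=0$, because $R(b,a)=-R(a,b)$. So the left-hand side of \eqref{summed} equals $T$ for the first operator. For the second, Lemma \ref{J} shows that it equals
\[
U-\frac{\sqrt7}2\bigl(S_2(J)+S_3(J)\bigr)+\frac{\sqrt7}8S_4(J)=U-\frac{77\sqrt7}{128}Z .
\]

\emph{The right-hand side.} By homogeneity, it equals $\phi(\omega,\bar\omega)G$ for the first operator and $\phi(\omega,\bar\omega)Z$ for the second. Write $2iR=\alpha\bar\beta-\beta\bar\alpha$, with the holomorphic functions $\alpha=\frac1{a(a+b)}$ and $\beta=\frac1{b(a+b)}$. At $(\omega,\bar\omega)$ we have $a+b=1$, so $\alpha=\bar\beta=\bar\omega/2$ and
\[
\alpha_1=-\alpha-\alpha^2,\quad\alpha_2=-\alpha,\quad\alpha_{11}=2(\alpha+\alpha^2+\alpha^3),\quad\alpha_{12}=2\alpha+\alpha^2,\quad\alpha_{22}=2\alpha .
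\]
The same formulas hold for $\beta$ with 1 and 2 exchanged. At this point, therefore,
\[
R_{11}=\overline{R_{22}}=\frac{-3\sqrt7+9i}{32},\qquad R_{12}=-\frac{3\sqrt7}{16},\qquad
R_{1\bar1}=R_{2\bar2}=-\frac{\sqrt7}{16},\qquad H+iJ=\frac{-\sqrt7+19i}{64}.
\]
The last row of the table gives $\phi(\omega,\bar\omega)=\frac{9\sqrt7}{32}$ for the first operator and $-\frac{21\sqrt7}{32}$ for the second. Thus $T=\frac{9\sqrt7}{32}G$ and $U=\frac{77-84}{128}\sqrt7\,Z$.
\end{proof}

\section{Application}\label{sec3}

We now prove the two assertions of Theorem \ref{main}. The proofs are independent of each other.

\subsection{The $K3$ surface}
The facts on elliptic surfaces used here can be found in \cite{SS19}. Eliminating $t$, we write $W_P$ as $(x+1)^2(y+1)^2(z+1)^2=xyz\neq0$. Put
\[
w=\frac{(z+1)^2}z,\qquad u=-w(y+1),\qquad v=\frac{wy}{x+1}.
\]
The coordinates $(u,v,z)$ identify $W_P$ with an open subset of the surface
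\[
v^2+uv+wv=u^3+wu^2 .
\]
This is an elliptic curve over $\Qbb(z)$ with $c_4=16w^2-16w+1$ and discriminant $w^4(1-16w)$. Its relatively minimal model $X\to\Pbb^1$ has a fiber $I_8$ at $z=-1$, fibers $I_1^*$ at $z=0,\infty$, and fibers $I_1$ at the two roots of $16w=1$. The Euler number is $8+7+7+1+1=24$. Hence $X$ is a $K3$ surface, and so it is the minimal model of $W_P$.

The point $(0,0)$ has order 4, and its nonzero multiples have $u\in\{0,-w\}$. In characteristic 0, the torsion sections inject into the component group of an additive fiber, which is $\Zbb/4\Zbb$ for $I_1^*$. This has two consequences. First, the torsion is generated by $(0,0)$, so the section $Q=(-1-1/z,\,-w)$ has infinite order. Second, each simple component of each $I_1^*$ fiber meets a section defined over $\Qbb$, so all components of these fibers are defined over $\Qbb$. The components of the $I_8$ fiber are also defined over $\Qbb$, because the node of $v^2+uv=u^3$ has rational tangents.

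By the Shioda--Tate theorem, the zero section, a fiber, the $7+5+5$ fiber components missing the zero section, and $Q$ are independent in $\operatorname{NS}(X_{\bar\Qbb})$. This group is free of rank at most 20. So its rank is 20, and the Galois action on it is trivial. Since $\operatorname{Pic}=\operatorname{NS}$ for a $K3$ surface and $X(\Qbb)\ne\varnothing$, every class contains a divisor defined over $\Qbb$. \qed

\subsection{The Mahler measure of $(x+1)(y+1)(z+1)+t$}
Take $s=\sqrt7$. In terms of indicator functions, $\chi_1=2\cdot\mathbf 1_{\omega\Ocal}-1$ and $\chi_2=2\cdot\mathbf 1_{\bar\omega\Ocal}-1$. Hence
\[
\sum_{a\in\Ocal}\frac{\chi(a)}{|a|^{2\sigma}}=(1-2^{1-\sigma})^2\sum_{a\in\Ocal}\frac1{|a|^{2\sigma}}\qquad(\sigma>1).
\]
The last sum has a simple pole at $\sigma=1$, so $E=0$. By Lemma \ref{single}, $r(\sqrt7)=1$, and the integral in Theorem \ref{sum} is $\m(P)$. Similarly,
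\[
V=2\Im\bigl(\omega^{-4}\bar\omega^{-2}-\bar\omega^{-4}\omega^{-2}\bigr)G=-\frac{\sqrt7}8G .
\]
Theorem \ref{sum} and Proposition \ref{TU} now give
\begin{equation}\label{final}
\m(P)=\frac{21}{2\pi^5}\left(6\Bigl(\frac{9\sqrt7}{16}-\frac{\sqrt7}8\Bigr)G+\frac{7\sqrt7}8Z\right)=\frac{147\sqrt7}{16\pi^5}\,(3G+Z).
\end{equation}

The newform $f_7$ is Hecke's theta series $\frac12\sum_{a\in\Ocal}\bar a^2q^{|a|^2}$, so $G=2L(f_7,4)$. The function $(\sqrt7/2\pi)^\sigma\Gamma(\sigma)L(f_7,\sigma)$ is invariant under $\sigma\mapsto3-\sigma$. Together with the functional equation of $\zeta$, this gives
\[
L'(f_7,-1)=-\frac{147\sqrt7}{16\pi^5}L(f_7,4),\qquad\zeta'(-2)=-\frac{\zeta(3)}{4\pi^2}.
\]
The term with $G$ in \eqref{final} is therefore $-6L'(f_7,-1)$, and the term with $Z$ is $\frac{12\zeta(3)}{7\pi^2}=-\frac{48}7\zeta'(-2)$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
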